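\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.35cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\res}{res}

\title{Classification of skew Schur functions with connected core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two weak Bruhat interval modules of skew shape have the same composition factors exactly when their skew Schur functions are equal. McNamara and van Willigenburg conjectured that every such equality comes from rotating factors in a composition of skew diagrams. We prove this for all connected skew diagrams whose core, the set of northwest corners of their $2\times2$ squares, is connected. Together with ribbons, these form asymptotically one quarter of the connected skew diagrams with a given number of diagonals. The classification was previously known when the core is empty, a single row, or a single column.
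\end{abstract}

\section{Introduction}

The $0$-Hecke algebras $H_n(0)$ are tied to quasisymmetric functions by the characteristic map of Duchamp, Krob, Leclerc, and Thibon \cite{DKLT}, which records the composition factors of a module. Many modules with a familiar characteristic are weak Bruhat interval modules in the sense of Jung, Kim, Lee, and Oh \cite{JKLO}. In particular, Kim, Lee, and Oh \cite{KLO} attached such a module $\mathsf M_D$ to each skew diagram $D$. Its characteristic is the skew Schur function $s_D$, and its isomorphism class determines $D$. Liao, Yang, and Yu \cite{LYY} then classified all weak Bruhat interval modules up to isomorphism.

Classifying the modules $\mathsf M_D$ by their composition factors is the older problem of deciding when $s_D=s_{D'}$. Billera, Thomas, and van Willigenburg \cite{BTW} solved it for ribbons. Reiner, Shaw, and van Willigenburg \cite{RSW} reduced it to connected diagrams and found several new families of equalities. McNamara and van Willigenburg \cite{MW} unified these families by a composition operation $D\circ_WE$ and proposed the following answer, together with a formula for the size of each class that we do not consider here.

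\begin{conjecture}\label{conj}\cite[Conjecture 5.7]{MW}
Two connected skew diagrams have the same skew Schur function if and only if one is obtained from the other by writing it as an iterated composition and rotating some of the factors by $180^\circ$.
\end{conjecture}

Sufficiency was proved under an extra hypothesis in \cite{MW}, in further cases by Yeats \cite{Yea}, and in general by Olson-Harris \cite{OH}. Much less is known about necessity. Call
$$D^\circ=\{(i,j)\in D\mid (i+1,j+1)\in D\}$$
the \emph{core} of $D$, so that ribbons are the connected diagrams with empty core. Gutschwager \cite{Gut} treated multiplicity-free skew Schur functions, and Jin and Li \cite{JL} settled the case in which the core is a single row or a single column.

We prove the classification for every diagram with connected core (Theorem \ref{thm:main}). The size, shape, and position of the core are unrestricted. Of the roughly $4^N$ connected skew diagrams with $N$ diagonals, the results of \cite{BTW,JL} cover $O(N2^N)$, whereas the proportion covered here tends to $1/4$. We do not settle the case of a disconnected core.

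The proof studies the kernel of the Jacobi--Trudi matrix on the hypersurface $s_D=0$. If $s_D=s_{D'}$, we show that, after possibly rotating $D'$, the two kernel vectors differ by a factor with no poles. This factor can therefore be expanded at the origin, where the hypersurface is singular, and its Taylor coefficients force the boundary of $D$ to be periodic.

Section \ref{sec:pre} expresses composition in terms of boundary words. Section \ref{sec:kernel} compares the kernel vectors. Section \ref{sec:signs} proves the periodicity results for sign sequences that we need, and Section \ref{sec:class} completes the classification.

\section{Preliminaries}\label{sec:pre}

We refer to \cite[Chapter 7]{Sta} for symmetric functions. We regard $s_D$ as a polynomial in the complete symmetric functions $h_1,h_2,\ldots$, give $h_i$ weight $i$, and put $h=1+\sum_{i\ge1}h_iz^i$. Intervals $[a,b]$ consist of integers.

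\subsection{Codes of skew diagrams}

Let $D=\lambda/\mu$ be connected, with $\ell$ rows, none of them empty, and $\mu_\ell=0$. It has $N=\lambda_1+\ell-1$ diagonals. Its two boundary paths are recorded by
$$I=\{\mu_i+\ell-i\mid i\in[1,\ell]\},\qquad J=[0,N]\setminus\{\lambda_i+\ell-i\mid i\in[1,\ell]\}.$$
The \emph{code} of $D$ is the word $u=u_0\cdots u_N$ in which $u_k$ is $\uparrow$, $\downarrow$, $-1$, or $+1$ according as $k$ lies in both sets, in neither, in $I$ only, or in $J$ only. We call $k$ a \emph{rise} in the first case, a \emph{fall} in the second, and \emph{flat} otherwise. We call $N$ the \emph{length} of $u$ and write $s_u=s_D$.

Let $t(k)$ be the number of rises minus the number of falls in $[0,k]$. This is the number of cells on the $(k+1)$st diagonal. The codes are exactly the words with $N\geq1$, $t>0$ on $[0,N-1]$, and $t(N)=0$.The code $u^*$ of the rotated diagram $D^*$ is obtained by reversing $u$ and exchanging $\uparrow$ and $\downarrow$, and $s_{u^*}=s_u$. The word $u_1\cdots u_{N-1}$ factors uniquely into letters $\pm1$ and codes. These codes are the \emph{blocks} of $u$; they encode the components of $D^\circ$.

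Over a commutative $\Q$-algebra, let $L_u$ be the module of pairs $(F,G)$ of polynomials in $z$ whose exponents lie in $I$ and $J$, respectively. By the Jacobi--Trudi identity,
$$s_u=\det(h_{a-b})_{a\notin J,\,b\in I}=\pm\det(\psi|_{L_u}),\qquad \psi(F,G)=G-hF \bmod z^{N+1}.$$
For any word with $t\ge0$ and $t(N)=0$, the map $\psi$ is block triangular with respect to the factorization into letters $\pm1$ and codes. Its determinant is thus, up to sign, a product of skew Schur functions. In particular, the last variable occurring in $s_u$ is $h_N$. It occurs linearly, with coefficient $\pm\prod_Cs_C$, where $C$ runs over the blocks of $u$. Hence $s_u$ determines $N$. It also determines $\ell$, which is its total degree.

\begin{lemma}\label{lem:irr}\cite[Section 6]{RSW}, \cite{BRW}
The skew Schur function of a connected diagram is irreducible in $\Z[h_1,h_2,\ldots]$.
\end{lemma}

\subsection{Periods and flips}

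Think of $I$ and $J$ as occupying slots in two copies of $[0,N]$. For $1\le m\le N$, the residue classes modulo $m$ divide the slots into $2m$ \emph{strands}.

\begin{defn}
A code $u$ has \emph{period} $m$ if all but at most two of its strands are full or empty.
\end{defn}

Suppose this holds, and write $N=nm+\omega$ with $0\le\omega<m$. At least $m+1$ slots are occupied in the first $m$ positions, and at most $m-1$ in the last $m$. So $m-1$ strands are full and $m-1$ are empty. The two remaining \emph{free} strands begin with an occupied slot and end with a vacant one. The sets of full and empty strands form the \emph{frame} of $u$.

\begin{lemma}\label{lem:frame}
Each free strand has $n+1$ slots, and the two free strands, read as a pair of subsets of $[0,n]$, form a code $u/m$. Replacing $u/m$ by any other code, with the frame fixed, again produces a code. Moreover, if $u$ and $u'$ have the same length and the same frame, then
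$$s_u=s_{u'}\quad\Leftrightarrow\quad s_{u/m}=s_{u'/m}.$$
\end{lemma}
\begin{proof}
Let $e(k)$ be the number of slots of full strands in $[0,k]$, minus $k+1$. Then $e(k+m)=e(k)-1$, and $e(k)-e(N)=t(k)>0$ for $N-m\le k<N$. Hence $e(k)>e(\omega+jm)$ whenever $-1\le k<\omega+jm$. In particular $e(\omega)<0$. Since $t(\omega)\ge1$, both free strands begin in $[0,\omega]$ and $e(\omega)=-1$.

Consequently, for any filling of the free strands, $t(\omega+jm)$ is the value at $j$ of the function $t$ of the filling, and $t(k)\ge t(\omega+jm)$ at the next $m-1$ positions. This proves the first two assertions.

Let $L_0$ be the span of the full strands over $\Q(h_1,h_2,\ldots)$, and let $b_1,b_2$ be the first basis vectors of the free strands. Filling the $i$th free strand and emptying the other gives a word with $t\ge0$ and $t(\omega+jm)=0$ for all $j$. Its determinant $P_i$ is a nonzero polynomial in $h_1,\ldots,h_{m-1}$. So the cokernel of $\psi|_{L_0}$ is free of rank one over the polynomials in $z^m$ modulo $z^{m(n+1)}$, and each $\psi(b_i)$ generates it. Write $\psi(b_1)=-\sum_j\tilde h_jz^{jm}\psi(b_2)$ in this cokernel. Then $\tilde h_0\neq0$ and
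\begin{equation}\label{eq:comp}
s_u=\pm P_2\,\tilde h_0^{\,r}\,s_{u/m}(\tilde h_1/\tilde h_0,\ldots,\tilde h_n/\tilde h_0),
\end{equation}
where $r$ is the number of rows of $u/m$.

The coefficient $\tilde h_j$ is independent of $n$ and involves only $h_1,\ldots,h_{jm+\omega}$. For $j\ge1$ it does involve $h_{jm+\omega}$, as we see by taking $u/m$ in \eqref{eq:comp} to be a row of $j$ cells. Thus $\tilde h_1,\ldots,\tilde h_n$ are algebraically independent over $\Q(h_1,\ldots,h_{m-1})$, and the last assertion follows from \eqref{eq:comp}.
\end{proof}

A \emph{flip} replaces $u/m$ by its rotation, for some period $m$. The flip with $m=1$ is $u\mapsto u^*$. A flip of $u/m$ with period $m'$ induces a flip of $u$ with period $mm'$.

This is the composition of \cite{MW} read on the boundary paths. The factor $E$ is obtained by replacing $u/m$ by a single cell, $W$ has $\omega$ diagonals, and $u/m$ encodes the outer factor. Eq.~\eqref{eq:comp} is the corresponding form of their main identity. We work only with flips from now on. In this language the classification of ribbons reads as follows.

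\begin{lemma}\label{lem:ribbon}\cite[Theorem 4.1]{BTW}
Two ribbons with the same skew Schur function are related by a sequence of flips.
\end{lemma}

We also use the theorem of Fine and Wilf \cite{FW}: a sequence with at least $p+q$ terms and with periods $p$ and $q$ has period $\gcd(p,q)$.

\section{Kernels of Jacobi--Trudi matrices}\label{sec:kernel}

In this section, $u$ is a code of length $N$ with exactly one block $C$, and $u'$ is a code with $s_{u'}=s_u$. Let $C$ occupy the positions $[p,N-q]$, and put $\kappa=N-p-q\ge1$. We call $p$ and $q$ the \emph{offsets} of $u$. Rotating $u$ if necessary, we assume $p\le q$. By Lemma \ref{lem:irr}, $u'$ also has exactly one block, and its skew Schur function is $s_C$.

Let $K=\Q(h_1,\ldots,h_{N-1})$ and $\partial_j=\partial/\partial h_j$, and define $h_N\in K$ by the equation $s_u=0$. Let $L_u^\circ$ consist of the elements of $L_u$ with zero constant terms. The map
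\begin{equation}\label{eq:inner}
\psi:L_u^\circ\longrightarrow zK[z]/(z^N)
\end{equation}
is block triangular with determinant $\pm s_C$. Hence there is a unique $(F,G)\in L_u$ with $F(0)=1$ and $G\equiv hF \pmod{z^{N+1}}$. The coefficients $F_k$ of $F$ have denominator $s_C$, and they are polynomials for $k<p$. Let $(\bar F,\bar G)$, $(F',G')$, and $(\bar F',\bar G')$ be the corresponding vectors for $u^*$, $u'$, and $u'^*$.

By the definition of $u^*$,
\begin{equation}\label{eq:orth}
[z^N]g\bar f=[z^N]f\bar g=0\qquad\text{for }(f,g)\in L_u,\ (\bar f,\bar g)\in L_{u^*}.
\end{equation}
Apply $\partial_j$ to $G\equiv hF$, multiply by $\bar F$, and use \eqref{eq:orth}. This gives $[z^{N-j}]F\bar F=-\partial_jh_N$, which depends only on $s_u$. So, modulo $z^N$, we may put
$$\rho=F/F'=\bar F'/\bar F,\qquad X=\log\rho=\sum_kX_kz^k.$$

For $1\le k<N$, let $\delta_k$ be the derivation of $K$ with $\delta_kh\equiv z^{N-k}/(F\bar F)\pmod{z^N}$. Then $\delta_kG-h\delta_kF\equiv z^{N-k}/\bar F$. Multiplying $\partial_j\bar G-h\partial_j\bar F\equiv z^j\bar F$ by $\delta_kF$ and using \eqref{eq:orth}, we get $[z^{N-j}]\bar F\delta_kF=\partial_j[z^k]\log\bar F$. Subtracting the same formula for $u'$ yields
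\begin{equation}\label{eq:adj}
[z^{N-j}]F\bar F\,\delta_kX=-\partial_jX_k\qquad(1\le j,k<N).
\end{equation}

Put $c=-\partial_\kappa\log s_C$, which has a simple pole along $s_C$. By Cramer's rule, the preimage under \eqref{eq:inner} of a series $z^{N-q}+\cdots$ has first component $cz^p+\cdots$. In particular $\partial_{N-q}F_p=c$. Since $s_C$ does not involve $h_{N-q}$, the residue $\res F_p=s_CF_p\bmod s_C$ is nonzero.

\begin{lemma}\label{lem:res}
After replacing $u'$ by $u'^*$ if necessary, $u'$ has offsets $p,q$, and $X_p$, $X_q$, and $F_p-F'_p$ are polynomials.
\end{lemma}
\begin{proof}
The first coefficient of $F\bar F$ with a pole is that of $z^p$; when $p=q$, there is no cancellation because $\partial_{N-q}(F_p+\bar F_p)=2c$. So we may assume that $u'$ has offsets $p,q$. The double pole of $[z^{p+q}]F\bar F$ gives
$$\res F_p\,\res\bar F_q=\res F'_p\,\res\bar F'_q.$$
If $p<q$, the coefficient of $z^p$ gives $\res F_p=\res F'_p$. If $p=q$, it shows that the two residues also have the same sum on both sides. In either case, after a possible rotation of $u'$, we have $\res F_p=\res F'_p$ and $\res\bar F_q=\res\bar F'_q$. The lemma follows.
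\end{proof}

We keep this choice of $u'$ from now on.

\begin{prop}\label{prop:poly}
For $k<N$, the coefficient $X_k$ is a polynomial of weight $k$ in $h_1,\ldots,h_k$.
\end{prop}
\begin{proof}
Put $(f,g)=\delta_q(F,G)$, $f'=\delta_qF'$, and
$$Q=f-\rho f'=F\,\delta_qX.$$
Both $f$ and $f'$ begin with $cz^p$. By \eqref{eq:adj} and Lemma \ref{lem:res}, $\bar FQ$ has polynomial coefficients.

The determinant of \eqref{eq:inner} has a simple zero along $s_C$, so its kernel modulo $s_C$ is a line. The residues of $(F,G)$ and $(f,g)$ both lie on this line. Hence, with $\gamma=F_p/c$, neither $\gamma$ nor $F-\gamma f$ has a pole along $s_C$. By Lemma \ref{lem:res}, the same is true of $F'-\gamma f'$.

We show by induction on $k$ that $Q_k$ and $\rho_k$ have no pole along $s_C$. No other pole is possible, so for $j<k$ the coefficient $X_j$ is a polynomial of weight $j$. As $\delta_q$ kills $h_1,\ldots,h_{N-q-1}$, we have $Q_j=0$ for $j<\min(k,N-q)$. Thus the formula
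$$Q_k=[z^k]\bar FQ-\sum_{j<k}Q_j\bar F_{k-j}$$
involves only coefficients $\bar F_i$ with $i<q$, and $Q_k$ has no pole. The identity
$$\rho\,(F'-\gamma f')=(F-\gamma f)+\gamma Q$$
now shows that $\rho_k$ has no pole either.
\end{proof}

Let $x_i\in\Q$ be the coefficient of $h_i$ in $X_i$.

\begin{lemma}\label{lem:period}
The sequence $x_1,\ldots,x_{N-1}$ has period $\gcd(p,q)$ and satisfies $x_{N-i}=-x_i$.
\end{lemma}
\begin{proof}
The second assertion is \eqref{eq:adj} with $j=k=i$. For the first, let $i+p<N$ and work modulo $z^M$, where $M=\min(N,N-q+i)$. We have $z^iQ\equiv0$. The coefficients of $z^{N-q+j}$ in $Q$ and in $z^{N-q}/\bar F$ are polynomials of weight $j$. Therefore $\partial_iQ\equiv0$ and $\partial_ig-h\partial_if\equiv z^if$.

Let $\eta$ be the derivation with $\eta h\equiv z^if/F\pmod{z^N}$. Then $\partial_i(f,g)$ and $\eta(F,G)$ lie in $L_u^\circ$ and have the same image under $\psi$ modulo $z^M$. Since the block ends before position $M$, we get $\partial_if\equiv\eta F$. As $z^if/F\equiv z^if'/F'$, we also get $\partial_if'\equiv\eta F'$. Hence
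$$0\equiv\partial_iQ\equiv F'\,\eta\rho-f'\,\partial_i\rho.$$
The coefficient of $z^{p+i}$ on the right is $c(x_{p+i}-x_i)$. So $p$ is a period. Rotating both codes shows that $q$ is a period, and the theorem of Fine and Wilf applies.
\end{proof}

Extend $x$ periodically to $\Z$, and let $m_0$ be its least period. Put $(v,v')=(u'^*,u^*)$. Over any commutative $\Q$-algebra, define
$$\Phi(f,g)=e^{-X(g/f)}(f,g)\bmod z^N$$
for pairs of series with constant terms $1$. Then $\Phi$ carries $L_u$ into $L_{u'}$ and $L_v$ into $L_{v'}$, and $\Phi^{-1}$ carries them back. Indeed, these are polynomial identities in the $N-1$ free coefficients of $(f,g)$. They hold at the kernel vectors constructed above, whose $N-1$ coefficients generate $K$ and hence are algebraically independent.

\begin{lemma}\label{lem:rises}
The codes $u$ and $u'$ have the same rises and the same falls, and $u_i-u'_i=2x_i$ at each flat position. Every rise is congruent to $0$, and every fall to $N$, modulo $m_0$. The same holds for $v$ and $v'$.
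\end{lemma}
\begin{proof}
The linear part of $\Phi$ at $(1,1)$ sends $(a,b)z^i$ to $\big((a,b)-(b-a)x_i(1,1)\big)z^i$. This gives the first assertion.

Suppose that $k$ is the last rise of $u$ not divisible by $m_0$, and let $1\le j\le m_0$. Then $j$ is not a fall, so $(a,b)z^j\in L_u$ for some $a\neq b$. Apply $\Phi$ to $(1+\ve_0z^k)(1,1)+\ve_1(a,b)z^j$, where $\ve_0^2=\ve_1^2=0$. The coefficient of $\ve_0\ve_1z^{k+j}$ in the result is $(b-a)(x_{k+j}-x_j)(1,1)$. Thus $x_{k+j}=x_j$ unless $k+j$ is a rise, which can happen for only one $j$.

A periodic sequence cannot differ from a translate of itself at exactly one residue. Hence $k$ is a period of $x$, a contradiction. The same argument applies to $v$, and rotation gives the assertions about falls.
\end{proof}

Since the positions $1,\ldots,m_0-1$ are flat and $x_0=-x_N$, the values of $x$ lie in $\{0,\pm1\}$.

\section{Periodicity of sign sequences}\label{sec:signs}

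This section is independent of Section \ref{sec:kernel}. We study the equations that arise when Taylor coefficients of $X$ are computed from two different words. Comparing low-order coefficients and refining a period step by step are ideas that go back to the proof for ribbons in \cite{BTW}.

\subsection{A bilinear equation}

For sequences $x$ and $y$, put
$$\{x,y\}_{ij}=x_{i+j}(y_i+y_j)+y_{i+j}(x_i+x_j)-x_iy_j-x_jy_i.$$
We use the following observation.
\begin{itemize}
\item[($*$)] Let $y:\Z\to\Q$ be odd with period $e$. If $y_{i+k}=y_i$ whenever $e$ divides neither $i$ nor $i+k$, then $y$ has period $\gcd(e,k)$.
\end{itemize}
Indeed, $y$ is constant on each nontrivial coset of the subgroup of $\Z/e\Z$ generated by $k$. On the nonzero elements of the subgroup itself, it is constant and odd, hence zero.

\begin{lemma}\label{lem:R}
Let $x,y$ be nonzero sequences on $[1,N-1]$ with $\{x,y\}_{ij}=0$ for $i+j<N$. Suppose that the first nonzero term of $y$ precedes that of $x$. Let $e$ be the greatest common divisor of the support of $x$. Then $y$ agrees off $e\Z$ with a nonzero odd function of period $e$.
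\end{lemma}
\begin{proof}
Let $x_a$ be the first nonzero term of $x$. We prove the assertion for the restrictions to $[1,k]$, by induction on $k\ge a$. For $k=a$, the equations with $i+j=a$ say that $y_i=-y_{a-i}$.

Let $k>a$, and let $e$ be the current divisor. There is nothing to prove if $e\mid k$. Otherwise, if $x_k=0$, the equation for $(a,k-a)$ gives $y_k=y_{k-a}$. If $x_k\ne0$, then $y_i=-y_{k-i}$ whenever $e$ divides neither index, and ($*$) applies.
\end{proof}

\begin{lemma}\label{lem:G}
Let $x:\Z\to\{0,\pm1\}$ be nonzero with least period $m$, and suppose that $x_0=0$ and $x_{M-i}=-x_i$ for all $i$. Let $S$ be the set of $i\in[1,M-1]$ with $i\not\equiv0,M\pmod m$. Let $\delta:S\to\Q$ satisfy $x_i\delta_i=0$, and $\{x,\delta\}_{ij}=0$ whenever $i,j,i+j\in S$.
\begin{enumerate}
\item If $m\mid M$ or $M>3m$, then $\delta$ has period $m$.
\item Suppose that $2m<M<3m$, and that $\delta_j=\delta_{j+m}$ only when both vanish. Then $\delta=0$ in each of the following cases:
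\begin{enumerate}
\item[(i)] $\delta_{j+m}=-\delta_j$ whenever $j,j+m\in S$;
\item[(ii)] for some value of $\delta_{2m}$, the equations also hold for $i,j\in S$ with $i+j=2m$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
All congruences are modulo $m$. Let $k\not\equiv0$. The sets $x^{-1}(1)$ and $x^{-1}(-1)$ are reflections of each other, so neither is invariant under translation by $k$. Hence there is an $i\in[1,m-1]$ with
$$x_i\ne0,\qquad x_{i+k}\ne x_i,\qquad i+k\not\equiv0.$$
Call such an $i$ a \emph{witness} for $k$. When $x_i\neq0$, the equation for $(i,j)$ reads
\begin{equation}\label{eq:link}
\delta_{i+j}(x_i+x_j)=\delta_j(x_i-x_{i+j}).
\end{equation}

Suppose that $\delta_j\ne\delta_{j+m}$, and put $l=M-m-j>0$. Then $x_j=x_l=0$. Let $x_i\neq0$. Comparing \eqref{eq:link} for $(i+m,j)$ and $(i,j+m)$ gives
\begin{equation}\label{eq:a}
x_{i+j}=x_i\qquad\text{if }0<i<l\text{ and }i+j\not\equiv0.
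\end{equation}
Comparing it for $(i,j-i)$ and $(i+m,j-i)$ gives $x_{j-i}=-x_i$, that is,
\begin{equation}\label{eq:b}
x_{i+l}=x_i\qquad\text{if }0<i<j\text{ and }i+l\not\equiv0.
\end{equation}
Since $j$ and $l$ have witnesses, both are less than $m$. Thus $M<3m$. If $m\mid M$, then $j+l=m$ and $x$ is odd, so \eqref{eq:b} extends \eqref{eq:a} to $l<i<m$. Then $j$ has no witness, which is impossible. This proves (1).

For (2), put $\omega=M-2m$, and suppose that $j$ is least with $\delta_j\ne0$. If $j>m$, take a witness $i$ for $M-j$. Then \eqref{eq:link} gives $\delta_{j-i}\neq0$, a contradiction. So $j<m$, and $\delta_j\ne\delta_{j+m}$ by hypothesis.

Let $i$ be a witness for $j$. By \eqref{eq:a} we have $i>l$, and by \eqref{eq:link} we have $\delta_{i+j}\ne0$. Thus $j'=i+j-m$ satisfies $\omega<j'<j$ and $\delta_{j'}=0\ne\delta_{j'+m}$. This contradicts (i).

In case (ii), \eqref{eq:a} holds without the restriction $i+j\not\equiv0$, both for $j$ and for $j'$. Now $x_{\omega+j-j'}=-x_i\ne0$. Applying \eqref{eq:a} for $j'$ gives $x_{\omega+j}\ne0$, so $x_{m-j}\ne0$. Applying it for $j$ gives $x_m\ne0$, a contradiction.
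\end{proof}

\subsection{Taylor coefficients}

Let $A=(i_1,\ldots,i_r)$ be a list of positive integers. For a sublist $B$, write $|B|$ for the sum of its entries. The numbers $|B|$ with $B$ nonempty are the \emph{subsums} of $A$. In the ring $\Q[\ve_1,\ldots,\ve_r]/(\ve_1^2,\ldots,\ve_r^2)$, put $\xi=\sum_a\ve_a$, and let $\ve_B$ be the monomial corresponding to $B$.

Given signs $\alpha_i=\pm1$ at the subsums, there is a unique element $\nu_\alpha$ with zero constant term such that
\begin{equation}\label{eq:nu}
[\ve_B]\exp(\nu_\alpha-\alpha_{|B|}\xi)=0\qquad\text{for all nonempty }B.
\end{equation}

For a pair $\pi=(\alpha,\alpha')$ of sign sequences, put $X_\pi=\nu_\alpha-\nu_{\alpha'}$ and $\pi_i=(\alpha_i,\alpha'_i)$. The \emph{shift} $\pi[k]$ is defined by $\pi[k]_i=\pi_{k+i}$. With $N$ fixed, the \emph{dual} $\pi^*$ is defined by $\pi^*_i=(\alpha'_{N-i},\alpha_{N-i})$.

On the list $(i,j)$ we have
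$$\nu_\alpha=\alpha_i\ve_1+\alpha_j\ve_2-(\alpha_i-\alpha_{i+j})(\alpha_j-\alpha_{i+j})\ve_1\ve_2.$$
Suppose that $\pi=(\alpha,\alpha')$ and $\tilde\pi=(\beta,\beta')$ satisfy $\alpha-\alpha'=\beta-\beta'=2x$. Their \emph{discrepancy} $\delta=(\alpha-\beta)/2$ satisfies $x_i\delta_i=0$, and the formula above gives
\begin{equation}\label{eq:second}
X_\pi=X_{\tilde\pi}\text{ on }(i,j)\quad\Leftrightarrow\quad\{x,\delta\}_{ij}=0.
\end{equation}

Call a list \emph{$m$-free} if none of its subsums lies in $m\Z$. Let $m\mid N$, and let $\pi$ be defined on $[1,N-1]\setminus m\Z$. A multiple $n\in[1,N-1]$ of $m$ is \emph{determined modulo $m$} if the four possible values of $\pi_n$ are distinguished by $X_\pi$ on the lists of sum $n$ whose proper sublists are $m$-free.

\begin{lemma}\label{lem:det}
If $n$ is not determined modulo $m$, then $X_\pi=X_{\pi^*[N-n]}$ on all $m$-free lists of sum less than $n$.
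\end{lemma}
\begin{proof}
The list $(n)$ detects $\alpha_n-\alpha'_n$, so the two undistinguished values are $(1,1)$ and $(-1,-1)$. Let $A_0$ be $m$-free with $|A_0|<n$, and let $A$ be obtained by adjoining the entry $n-|A_0|$, with variable $\ve_0$. The proper sublists of $A$ are $m$-free.

Write $e^{\nu_\alpha-\xi}=f_0+\ve_0f_1$ and $e^{\nu_\alpha+\xi}=g_0+\ve_0g_1$. Changing $\alpha_n$ from $-1$ to $1$ changes $[\ve_A]\nu_\alpha$ by
$$r(\alpha)=[\ve_{A_0}](g_1-f_1).$$
By assumption, $r(\alpha)=r(\alpha')$.

Now work on $A_0$. Put $\bar\alpha_i=\alpha_{n-i}$, $\bar f=e^{\nu_{\bar\alpha}-\xi}$, and $\bar g=e^{\nu_{\bar\alpha}+\xi}$. From $g_1=e^{2\xi}f_1+2g_0$ we get
$$g_1\bar f-f_1\bar g=2\exp(\nu_\alpha+\nu_{\bar\alpha}).$$
Take the coefficient of $\ve_{A_0}$. By \eqref{eq:nu}, only the constant terms of $\bar f$ and $\bar g$ contribute on the left, so we obtain $r(\alpha)$. Letting $A_0$ vary, we conclude that $\nu_\alpha+\nu_{\bar\alpha}=\nu_{\alpha'}+\nu_{\bar\alpha'}$, as required.
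\end{proof}

\subsection{Marked pairs}

Call a position \emph{$m$-ordinary} if it is congruent to neither $0$ nor $N$ modulo $m$.

\begin{defn}
A \emph{marked pair} consists of a pair $\pi$ and two sets of \emph{marks} $\mathcal M,\mathcal M^*\subseteq[0,N]$, each containing $0$, with the following properties.
\begin{enumerate}
\item The least positive mark $p$ belongs to $\mathcal M$, and every mark is less than $N-p$.
\item The pair $\pi$ is defined at the $d$-ordinary positions of $[1,N-1]$, where $d$ is the greatest common divisor of the marks.
\item Call $\pi[k]$ for $k\in\mathcal M$, and $\pi^*[k]$ for $k\in\mathcal M^*$, the \emph{starts}. Any two starts give the same element $X_{\bullet}$ on every list whose subsums are $d$-ordinary and lie in the domain of both.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:good}
Let $\pi$ be a marked pair and let $m\mid d$. Suppose that any two starts agree at the $m$-ordinary positions greater than $m$. Then $\pi=\pi^*$ at all $m$-ordinary positions. If $N-p\ge2m$, then $\pi$ has period $d$ there.
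\end{lemma}
\begin{proof}
The condition $\pi_n=\pi^*_n$ is invariant under $n\mapsto N-n$, and $N>2m$. This gives the first assertion.

For a mark $k$, we now have $\pi_{n+k}=\pi_n$ if $n>m$, and by reflection also if $n+k<N-m$. So this holds for all $m$-ordinary $n$ when $N-k\ge2m$. In particular, $p$ is a period. If $p=m$, we are done. Otherwise every mark satisfies $N-k>p\ge2m$ and is therefore a period as well.
\end{proof}

\begin{prop}\label{prop:marked}
Let $\pi=(\alpha,\alpha')$ be a marked pair, and let $e_0\ge2$ divide $d$ and $N$. Suppose that, off $e_0\Z$, we have $\pi=\pi^*$, and that $(\alpha-\alpha')/2$ agrees there with an odd function of least period $e_0$. Then there is a divisor $m\ge2$ of $d$ for which one of the following holds.
\begin{enumerate}
\item[(A)] $m\mid N$, and off $m\Z$ the pair $\pi$ equals $\pi^*$ and has period $m$.
\item[(B)] $m\nmid N$, and the conclusions of Lemma \ref{lem:good} hold. Moreover, $m$ and $N$ have a common divisor $e$ such that all starts agree off $e\Z$ and every multiple of $m$ in $[1,N-1]$ is determined modulo $e$.
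\end{enumerate}
\end{prop}
\begin{proof}
We construct common divisors $e_0\mid e_1\mid\cdots$ of $d$ and $N$ with the property
\begin{itemize}
\item[$P_r$:] off $e_r\Z$, the pair $\pi$ equals $\pi^*$ and has period $d$.
\end{itemize}

Work first off $e_0\Z$. Let $e_0\mid k$, and suppose that $X_{\pi[k]}=X_\pi$ on the $e_0$-free lists of sum less than $N-k$. By \eqref{eq:second} and Lemma \ref{lem:G}(1), the discrepancy $\delta$ of $\pi[k]$ and $\pi$ has period $e_0$. We use this in two ways.

For $k=p$ and $j<e_0$, the signs $\alpha_j,\alpha_{j+p},\alpha_{j+2p}$ form an arithmetic progression, so they are equal. Thus $\delta=0$, and $p$ is a period.

Next, if $b\le N-k$ is a period divisible by $e_0$, then $\delta$ sums to zero over each class modulo $e_0$ in $[1,b]$. Thus $\delta=0$, and $k$ is a period. Taking $b=p$ proves $P_0$.

Given $P_r$, let $e_{r+1}$ be the least multiple of $e_r$ that is a period of $\pi$ off $e_r\Z$. It divides $d$. We prove the following two statements by induction on $r$.
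\begin{itemize}
\item[$C_r$:] If $e_r\mid k$, $N-k\ge e_{r+1}$, and $X_{\pi[k]}=X_\pi$ on the $e_r$-free lists of sum less than $N-k$, then $e_{r+1}\mid k$.
\item[$D_r$:] If $e_r\mid n$, $e_{r+1}\le n<N$, and $n\not\equiv N\pmod{e_{r+1}}$, then $n$ is determined modulo $e_r$.
\end{itemize}
The preceding paragraph with $b=e_1$ proves $C_0$, and Lemma \ref{lem:det} shows that $C_r$ implies $D_r$.

Let $r\ge1$, and let $k$ be as in $C_r$. The pairs $\pi[k]$ and $\pi$ agree off $e_{r-1}\Z$. Since $e_r\mid N$, the statement $D_{r-1}$ shows that they also agree at every $n\notin e_r\Z$ with $e_r<n<e_{r+1}$. So, within each nonzero class modulo $e_r$, they differ at no more than one residue modulo $e_{r+1}$, and hence at none. Thus $k$ is a period off $e_r\Z$, which proves $C_r$.

By $P_r$ and $D_r$, Lemma \ref{lem:good} applies to $m=e_{r+1}$. If $m=e_r$, we have (A). If $m\nmid N$, we have (B) with $e=e_r$. Otherwise $m\mid N$, so $N-p\ge2m$, and the lemma gives $P_{r+1}$. The process stops because the $e_r$ are increasing divisors of $d$.
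\end{proof}

\section{Classification of skew Schur functions with connected core}\label{sec:class}

We return to the setting of Section \ref{sec:kernel} and assume that $u'\ne u,u^*$. Then $x\ne0$ and $m_0\ge2$. Our aim is to show that $u$ shares a frame with $u'$ or with $v=u'^*$.

Put $\pi=(u,u')$, so that $\pi^*=(v,v')$. Let $\omega$ be the remainder of $N$ modulo $m_0$, and write \emph{ordinary} for $m_0$-ordinary. We evaluate $X$ on a list $A=(i_1,\ldots,i_r)$ by setting $h=\exp(2\sum_a\ve_az^{i_a})$. As $\ve_B$ always occurs together with $z^{|B|}$, we suppress the powers of $z$.

\begin{lemma}\label{lem:start}
Let $k\ge0$ be a rise of $u$, and let $k+|A|<N$. Suppose that no subsum of $A$ is a fall of $u$, and that $k+|B|$ is flat for every nonempty sublist $B$. Then $X=X_{\pi[k]}$ on $A$.

For one-element sublists $B=(i)$, the position $k+i$ may also be a rise, provided that we assign to it two signs with difference $2x_i$. The same statements hold for $v$ and $\pi^*$.
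\end{lemma}
\begin{proof}
Assign signs to the rises. By \eqref{eq:nu}, both $\phi=e^{\nu_u}(e^{-\xi},e^{\xi})$ and $\chi=z^ke^{\nu_{u[k]}}(e^{-\xi},e^{\xi})$ lie in $L_u$. For $k>0$, the pairs $\phi$ and $\phi+\chi$ have the same ratio $h$, so applying $\Phi$ to both gives $e^{-X}\chi\in L_{u'}$. For $k=0$ this is immediate.

Hence $\nu_{u[k]}-X$ satisfies the equations defining $\nu_{u'[k]}$ at flat positions. At a rise $k+i$, the required equation follows from $[\ve_B]X=2x_i$.
\end{proof}

In particular, $\pi$ is a marked pair whose marks are the rises of $u$ and of $v$. Let $d$ be their greatest common divisor. We will also use the following consequence of Lemma \ref{lem:start} and \eqref{eq:second}, applied to the lists $(m_0,j)$:
\begin{equation}\label{eq:x0}
\text{if $x_0\ne0$, the discrepancy of two starts has period $m_0$ at ordinary positions.}
\end{equation}

\begin{lemma}\label{lem:final}
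Let $m\mid d$ and $m\nmid N$. Suppose that $\pi=\pi^*$ at the $m$-ordinary positions and has period $d$ there. Suppose also that, for each multiple $n$ of $m$, all starts that are flat at $n$ have the same value $Z(n)$ there. Then $u$ and $v$ have period $d$ and the same frame.
\end{lemma}
\begin{proof}
We first consider only positions in $m\Z$; none of them is a fall. Let $k_1$ be the last rise of $u$. The positions in $[k_1+1,k_1+q]$ are flat, so $Z(n)$ is defined for $n\le q$. Call a value \emph{special} if it differs from $Z(p)$.

Let $n>p$ be flat in $u$. Then $\pi_n=\pi_{n-p}$ if $n-p$ is flat, and $\pi_n=Z(p)$ if $n-p$ is a rise. So special values propagate backwards in steps of $p$. The interval $T=[k_1+1,k_1+p]$ carries the values $Z(m),Z(2m),\ldots,Z(p)$, and hence has as many special values as $[1,p-1]$. It follows that a class modulo $p$ that begins with a special value contains no rise and is constant. Thus $\pi$ agrees at flat positions with a function $V$ of period $p$, with $V(0)=Z(p)$.

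Let $k$ be a rise of $u$. In a special class choose $n>0$ with $k+n\in T$. Then $V(k+n)=Z(n)=V(n)$. So $V$ has period $k$, and therefore has period $b$, the greatest common divisor of the rises of $u$. Moreover,
$$Z(n)=V(n)\qquad\text{if }b\nmid n\text{ or }n\le q.$$

Now let $k$ be a rise of $v$. Using the $p$ positions after the last rise of $v$, we get $V(n+k)=V(n)$ whenever $b$ divides neither $n$ nor $n+k$. To conclude that $k$ is a period, it suffices to show that $V(k)=V(0)$, since a translate cannot differ at only one residue.

We may assume $b\nmid k$. Let $k_0$ be the last rise of $v$ not divisible by $b$. Then $k_0+b$ is flat, so $V(k_0)=Z(k_0+b)=Z(b)=V(0)$, and $k_0$ is a period. If $b\mid k+k_0$, then so is $k$. Otherwise $V(k)=V(k+k_0)=V(k_0)=V(0)$. Hence $V$ has period $d$.

At a flat position $n$ of $v$ we have $\pi^*_n=V(n)$. This holds for $n\le q$, and it follows for $n>q$ by induction, because $\pi_n^*$ equals $\pi^*_{n-q}$ or $Z(q)$ according as $n-q$ is flat or a rise.

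Duality now treats the positions in $N+m\Z$. So a single sign sequence of period $d$ gives all flat letters of both $u$ and $v$. The rises lie in $d\Z$ and the falls lie in the different class $N+d\Z$. Each of these two classes contributes one free strand, and all other strands are full or empty.
\end{proof}

Let $y=(u-v)/2$ at the positions that are flat in both codes. Then $y_{N-i}=-y_i$ and $x_iy_i=0$. Call $u$ \emph{short} if $N<2p+m_0$. In that case $p=q$ and $\kappa=\omega$, and the only nonflat positions of $u$ and $v$ in $[1,N-1]$ are $p$ and $p+\omega$.

\begin{lemma}\label{lem:fill}
There is a sequence $\hat y$ on $[1,N-1]$ that agrees with $y$ at ordinary positions and satisfies
$$\hat y_{N-i}=-\hat y_i,\qquad x_i\hat y_i=0,\qquad \{x,\hat y\}_{ij}=0\quad(i+j<N).$$
If $u$ is short, we can take $\hat y\neq0$.
\end{lemma}
\begin{proof}
Once the first condition holds, the last equation is symmetric in the triple $(i,j,N-i-j)$. By Lemma \ref{lem:start}, $\{x,y\}_{ij}=0$ if, in both codes, $i+j$ is flat and neither $i$ nor $j$ is a fall. When $m_0\mid i$, this equation does not involve $y_i$. Given the second condition, the equation is trivial if no entry of the triple is ordinary, since then $x$ or $\hat y$ vanishes at all three entries.

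If $\omega=0$, put $\hat y=0$ on $m_0\Z$. For a triple $(i,j,l)$ with $m_0\mid i$, the equation is $x_j\hat y_l+x_l\hat y_j=0$. It holds because $x_l=-x_j$.

Suppose that $\omega\neq0$ and $u$ is not short. Then $N>3m_0$, so $y$ has period $m_0$ at ordinary positions by \eqref{eq:x0} or Lemma \ref{lem:G}(1). Extend it periodically, with $\hat y_\omega=-\hat y_{m_0}=y_\omega$. For a triple whose third entry is ordinary, we may take $i,j\in[1,m_0]$, and then the equation is known.

If $u$ is short, put $\hat y_p=y_{2p}$, $\hat y_{p+\omega}=y_\omega$, and $\hat y=y$ elsewhere. Then $\hat y\ne0$ since $u\neq v$. Only the triples $(i,j,p+\omega)$ remain to be checked.

If $x_0=0$, the equation is trivial unless $x_i$ or $x_j$ is nonzero. We may then assume $x_i\ne0$, so that $i\ne\omega$ and $y_{i+p}=y_i=0$. If $x_0\neq0$, we may assume $i\ne\omega$, and the equation for $(p,i)$ gives $y_{i+p}=y_i$. In both cases the desired equation coincides with the known one for $(i+p,j,\omega)$.
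\end{proof}

\begin{prop}\label{prop:common}
The code $u$ has a period $m\ge2$ dividing $\gcd(p,q)$ for which it has the same frame as $u'$ or as $v$.
\end{prop}
\begin{proof}
We distinguish three cases.

\medskip\noindent\emph{Case 1: $\hat y\neq0$, and its first nonzero term precedes that of $x$.}

Let $e$ be the greatest common divisor of the support of $x$. It divides $m_0$ and $N$. Off $e\Z$ all positions are flat, $u=u'$, and $v=v'$, so the pair $\tau=(u,v)$ is self-dual there. We make $\tau$ into a marked pair.

Let $x_k\ne0$, where $k$ is a fall of neither code. Let $A$ be $e$-free with $k+|A|<N$, and adjoin to $A$ an entry $k$, with variable $\ve_0$. The conditions \eqref{eq:nu} are linear and triangular in $\exp\nu_\alpha$, and those for $u$ and $u'$ differ only at $\ve_0$. Hence
$$\exp\nu_u-\exp\nu_{u'}=2x_k\ve_0\exp\nu_{u[k]}.$$
By Lemma \ref{lem:start}, $X=2x_k\ve_0\exp(\nu_{u[k]}-\nu_u)$. The same formula holds for $v$, so $X_{\tau[k]}=X_\tau$ on $A$.

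Let $x_a$ be the first nonzero term of $x$, and take as marks $0$ and all such $k<N-a$. These include the support of $x$ in $[1,m_0]$. If $x_0=0$, they also include $a+m_0$, because $N-m_0-a$ is a positive element of the support different from $a$. Thus the marks have greatest common divisor $e$.

By Lemma \ref{lem:R}, Proposition \ref{prop:marked} applies to $\tau$. Since $e\mid N$, alternative (A) holds with $m\mid e$. So $u$ and $u'$ have the same frame.

\medskip\noindent\emph{Case 2: either $\hat y\ne0$ and its first nonzero term follows that of $x$, or $\hat y=0$ and $\omega=0$.}

We claim that Proposition \ref{prop:marked} applies to $\pi$. If $\hat y=0$, take $e_0=m_0$. Otherwise let $e$ be the greatest common divisor of the support of $\hat y$. Then $e\mid N$ and $e\le N/3$. By Lemma \ref{lem:R}, $x$ agrees off $e\Z$ with a nonzero odd function of period $e$. As $e+m_0<N$, observation ($*$) shows that its least period $e_0$ divides $m_0$. Off $e_0\Z$ we have $y=\hat y=0$, which proves the claim.

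In alternative (A), $u$ and $v$ have the same frame. In alternative (B), Lemma \ref{lem:start} shows that all starts that are flat at a given multiple of $m$ agree there. If $N-p\ge2m$, Lemma \ref{lem:final} completes this case.

If $N-p<2m$, then $p=q=m>\kappa$. Now $u$ and $v$ agree at the $m$-ordinary positions, at $2m$, and by duality at $\kappa$. Both have a rise at $m$ and a fall at $m+\kappa$. So $u=v$, contrary to our assumption.

\medskip\noindent\emph{Case 3: $\hat y=0$ and $\omega\neq0$.}

Here $u$ is not short, and $\pi=\pi^*$ at ordinary positions. We verify the hypotheses of Lemma \ref{lem:final} with $m=m_0$. For a positive mark $k$, put $M=N-k$, and let $\delta$ be the discrepancy of $\pi[k]$ and $\pi$ at ordinary positions. If $x_0\ne0$ or $M>3m$, then $\delta$ has period $m$, by \eqref{eq:x0} or Lemma \ref{lem:G}(1).

First let $k=p$. If $\delta$ has period $m$, then for ordinary $j<m$ the signs $u_j,u_{j+p},u_{j+2p}$ form an arithmetic progression, so $\delta=0$.

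Otherwise $x_0=0$, $p=m$, and $M=2m+\omega$. The same observation shows that $\delta_j=\delta_{j+m}$ only when both vanish. Position $3m$ is flat. So is $2m$, since a rise there would force falls at $m+\omega$ and $2m+\omega$, and hence two blocks. Lemma \ref{lem:G}(2)(ii) gives $\delta=0$. Thus $p$ is a period.

Next let $p\nmid k$, so that $M>p\ge2m$. If $\delta$ has period $m$, then summing over each class modulo $m$ in $[1,p]$ gives $\delta=0$. Otherwise $x_0=0$, $p=2m$, and $M=2m+\omega$. Then $\delta_{j+m}=-\delta_j$, and Lemma \ref{lem:G}(2)(i) gives $\delta=0$. Hence $\pi$ has period $d$ at ordinary positions.

Finally, consider two starts that are flat at a multiple $n$ of $m$. If $x_0\ne0$, both have the value $(x_0,-x_0)$ there. If $x_0=0$, let $i$ be a witness for $\omega$, as in the proof of Lemma \ref{lem:G}. Then $i$ and $n-i$ are ordinary, and $x_i+x_{n-i}=x_i-x_{i+\omega}\ne0$. By Lemma \ref{lem:start} and \eqref{eq:second} for the list $(i,n-i)$, the two starts agree at $n$. Lemma \ref{lem:final} now applies.
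\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $D$ and $D'$ be connected skew diagrams, and suppose that the core of $D$ is connected or empty. The following conditions are equivalent:
\begin{enumerate}
\item the weak Bruhat interval modules $\mathsf M_D$ and $\mathsf M_{D'}$ have the same composition factors, counted with multiplicity;
\item $s_D=s_{D'}$;
\item $D'$ is obtained from $D$ by a sequence of flips.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent because the characteristic map is injective on the Grothendieck group \cite{DKLT}. Lemma \ref{lem:frame} shows that (3) implies (2).

Assume (2), and argue by induction on the length of the code $u$ of $D$. If $u$ has no block, then neither does $u'$, and Lemma \ref{lem:ribbon} applies. So let $u$ have one block, and let $u'\ne u,u^*$. By Proposition \ref{prop:common}, after rotations, $u$ and $u'$ have the same frame for some period $m\ge2$. Lemma \ref{lem:frame} gives $s_{u/m}=s_{u'/m}$.

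The values of $t$ for $u/m$ form a subsequence of those for $u$, so $u/m$ has at most one block. By induction, $u/m$ and $u'/m$ are related by flips, and these induce flips carrying $u$ to $u'$.
\end{proof}

The induction produces the parallel factorizations required by Conjecture \ref{conj}: at each step the two diagrams share an innermost factor up to rotation. Proposition \ref{prop:common} also gives a criterion that can be read directly from the diagram.

\begin{coro}\label{cor:rigid}
Let $D$ be a connected skew diagram with nonempty connected core. Suppose that it begins with exactly $p$ one-cell diagonals and ends with exactly $q$. If $\gcd(p,q)=1$, then the only connected skew diagrams with skew Schur function $s_D$ are $D$ and $D^*$. This applies whenever $D$ has at least three diagonals and only the first and last consist of a single cell.
\end{coro}

\begin{exmp}
The condition on $p$ and $q$ cannot be dropped. The diagram $(4,3,2,1)/(2)$ has $I=\{0,1,2,5\}$, $J=\{0,2,4,6\}$, and offsets $2$ and $4$. It has period $2$, and its free strands are the even and odd slots of $I$. The flip replaces $I$ by $\{0,1,3,4\}$ and gives the known equality $s_{(4,3,2,1)/(2)}=s_{(4,3,2,1)/(1,1)}$ of \cite{RSW}.
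\end{exmp}

We close by verifying the proportion stated in the introduction. The number of codes of length $N$ is the Catalan number $c_N$. The number with exactly one block is $\sum2^{p+q-2}c_{N-p-q}$, summed over $p,q\ge1$ with $p+q<N$. Since $c_N\sim4^N/(\sqrt\pi N^{3/2})$, the ratio tends to $\sum_{p,q\ge1}2^{-p-q-2}=1/4$.

\begin{thebibliography}{99}
\bibitem{BRW} F. Barekat, V. Reiner, and S. van Willigenburg, Corrigendum to ``Coincidences among skew Schur functions'', Adv. Math. 220 (2009), 1655--1656.
\bibitem{BTW} L. J. Billera, H. Thomas, and S. van Willigenburg, Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions, Adv. Math. 204 (2006), 204--240.
\bibitem{DKLT} G. Duchamp, D. Krob, B. Leclerc, and J.-Y. Thibon, Fonctions quasi-sym\'etriques, fonctions sym\'etriques non commutatives et alg\`ebres de Hecke \`a $q=0$, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996), 107--112.
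\bibitem{FW} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, Proc. Amer. Math. Soc. 16 (1965), 109--114.
\bibitem{Gut} C. Gutschwager, Equality of multiplicity free skew characters, J. Algebraic Combin. 30 (2009), 215--232.
\bibitem{JL} E. Y. Jin and S. X. Li, Towards equivalent thickened ribbon Schur functions, arXiv:2403.01843.
\bibitem{JKLO} W.-S. Jung, Y.-H. Kim, S.-Y. Lee, and Y.-T. Oh, Weak Bruhat interval modules of the $0$-Hecke algebra, Math. Z. 301 (2022), 3755--3786.
\bibitem{KLO} Y.-H. Kim, S.-Y. Lee, and Y.-T. Oh, Regular Schur labeled skew shape posets and their $0$-Hecke modules, arXiv:2310.20571.
\bibitem{LYY} Y. Liao, H. Yang, and H. Yu, Classification of weak Bruhat interval modules of $0$-Hecke algebras, arXiv preprint, 2024.
\bibitem{MW} P. R. W. McNamara and S. van Willigenburg, Towards a combinatorial classification of skew Schur functions, Trans. Amer. Math. Soc. 361 (2009), 4437--4470.
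\bibitem{OH} N. Olson-Harris, Some applications of combinatorial Hopf algebras to integro-differential equations and symmetric function identities, Ph.D. thesis, University of Waterloo, 2024.
\bibitem{RSW} V. Reiner, K. M. Shaw, and S. van Willigenburg, Coincidences among skew Schur functions, Adv. Math. 216 (2007), 118--152.
\bibitem{Sta} R. P. Stanley, Enumerative Combinatorics, Vol. 2, Cambridge University Press, 1999.
\bibitem{Yea} K. Yeats, A Hopf algebraic approach to Schur function identities, arXiv:1511.06337.
\end{thebibliography}
\end{document}
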